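\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Burr's conjecture\\ up to a doubly logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burr conjectured in 1980 that every digraph of chromatic number at least $2k$ contains every oriented tree with $k$ edges. The best known general bound is $O(k\log k)$. We prove that chromatic number $k(\log\log k)^{1+o(1)}$ suffices.

We also obtain a linear bound in terms of the fractional chromatic number. The value $4k$ forces all oriented trees with $k$ edges, and the conjectured value $2k$ forces all arborescences with $k$ edges.
\end{abstract}

\section{Introduction}

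Which global properties of a graph force it to contain every tree of a given size? For undirected graphs, the classical candidates are the median degree and the average degree. The first is the subject of the Loebl--Koml\'os--S\'os conjecture, whose approximate version was proved by Piguet and Stein~\cite{PS} for dense graphs, and in~\cite{HKPSSS} in general. The second is the subject of the Erd\H os--S\'os conjecture, which was proved in 2026 by GPT-6 Astra (see~\cite{RS}).

For oriented trees, neither condition on the underlying graph is enough. A complete bipartite graph with all edges directed from one class to the other has no directed path with two edges. The central conjecture in this setting uses the chromatic number of the underlying graph instead.

\begin{conjecture}[Burr~\cite{Burr}]\label{conj}
Every digraph of chromatic number at least $2k$ contains every oriented tree with $k$ edges.
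\end{conjecture}

The bound would be best possible, since a regular tournament on $2k-1$ vertices does not contain the out-star with $k$ edges. Let $f(k)$ be the least integer that can replace $2k$ in Conjecture~\ref{conj}. Our main result is that $f(k)\le k(\log\log k)^{1+o(1)}$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all sufficiently large $k$. Every digraph of chromatic number at least
\[
Ck\,\log\log k\,(\log\log\log k)^2
\]
contains every oriented tree with $k$ edges.
\end{theorem}

The proof gives slightly more: the digraph has one vertex that is the root of a copy of every rooted oriented tree with $k$ edges.

\medskip

Burr~\cite{Burr} showed that $f(k)\le k^2$, and Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT} gained a factor of about two. The first subquadratic bound, $O(k^{3/2})$, is due to Bessy, Gon\c calves and Reinald~\cite{BGR}. Recently, Fan, Lu and Chen~\cite{FLC} proved that $f(k)=O(k\log k)$. Before this, Naia~\cite{Naia} had obtained the bound $O(k\log n)$ for hosts of order $n$. Theorem~\ref{thm:main} reduces the factor lost in~\cite{FLC} exponentially. It does not give a linear bound, and it does not settle Conjecture~\ref{conj}.

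The conjecture is known for directed paths, by the Gallai--Hasse--Roy--Vitaver theorem, and for acyclic hosts~\cite{AHLRT}. For antidirected trees it follows from a directed form of the Erd\H os--S\'os theorem~\cite{RS,SSW}. For tournaments it is Sumner's conjecture, which was proved for arborescences by Havet and Thomass\'e~\cite{HT}, and for large $k$ by K\"uhn, Mycroft and Osthus~\cite{KMO}. Stein's survey~\cite{Stein} describes further results.

\medskip

Like the undirected conjectures, Conjecture~\ref{conj} has consequences in Ramsey theory. Buci\'c, Letzter and Sudakov~\cite{BLS} proved that every $r$-edge-coloured tournament on $c_rk^r$ vertices contains a monochromatic copy of any given oriented tree with $k$ edges. Theorem~\ref{thm:main} gives nearly the same bound for arbitrary hosts.

\begin{corollary}\label{cor:ramsey}
Fix $r\ge1$. Let $f_r(k)$ be the least integer such that, in every $r$-edge-coloured digraph of chromatic number at least $f_r(k)$, some colour contains all oriented trees with $k$ edges. Then
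$k^r<f_r(k)\le k^r(\log\log k)^{r+o(1)}$ as $k\to\infty$.
\end{corollary}

Our proof of Theorem~\ref{thm:main} starts from the method of~\cite{AHLRT,Naia,FLC}. One repeatedly deletes an absorbing set of small chromatic number, and each deleted set receives one vertex of the tree. A logarithm is lost because such a set may need logarithmically many colours. We construct sets that need only slightly more colours, but receive about $\log k$ vertices of the tree. Section~\ref{sec:overview} explains how.

Three further ideas come from elsewhere. We weight the vertices much as in the work on majority colourings by Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} and by Knox and \v S\'amal~\cite{KS}. We use representative families~\cite{Bol,Mon}. Finally, our fixed points are relatives of the fractional kernels of Aharoni and Holzman~\cite{AH}.

\medskip

If the chromatic number is replaced by the fractional chromatic number $\chi_f$, then no rounding is needed, and a fixed point argument gives a linear bound. An \emph{arborescence} is a rooted tree whose edges are all directed away from the root, or all towards it.

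\begin{theorem}\label{thm:frac}
Let $k\ge1$ and let $D$ be a digraph. If $\chi_f(D)\ge4k$, then $D$ contains every oriented tree with $k$ edges. If $\chi_f(D)\ge2k$, then $D$ contains every arborescence with $k$ edges.
\end{theorem}

The second assertion extends the theorem of Havet and Thomass\'e from tournaments to all digraphs. Regular tournaments show that $2k$ cannot be replaced by $2k-1$. As $\chi_f(D)\ge |V(D)|/\alpha(D)$, we obtain the following.

\begin{corollary}
Every digraph on $4kt$ vertices contains either an independent set of size $t+1$ or all oriented trees with $k$ edges.
\end{corollary}

Section~\ref{sec:prelim} collects our tools, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:ramsey} and Theorem~\ref{thm:frac} are proved in Section~\ref{sec:ext}.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops. For a sign $\sigma\in\{+,-\}$, the set $N^\sigma(v)$ of \emph{$\sigma$-neighbours} of $v$ is its out- or in-neighbourhood, respectively. We put $N^\sigma[v]:=N^\sigma(v)\cup\{v\}$. For $X\subseteq V(D)$ we write $\chi(X)$ for $\chi(D[X])$. A digraph of maximum out-degree $d$, or of maximum in-degree $d$, is $2d$-degenerate. Hence, for either sign $\sigma$,
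\begin{equation}\label{eq:deg}
\text{if }|N^\sigma(v)\cap X|\le d\text{ for all }v\in X,\text{ then }\chi(X)\le 2d+1.
\end{equation}

For a real vector $y$ indexed by vertices, let $y(X):=\sum_{v\in X}y_v$. For $t\in\mathbb R$, let
\[
\cl{t}:=\min\{1,\max\{0,t\}\}.
\]
Logarithms are natural unless a base is shown, and all implied constants are absolute.

\subsection{Obstructions}

From now on, a \emph{tree} is a rooted tree whose edges are oriented arbitrarily. A \emph{copy of $T$ at $v$} is a copy of $T$ whose root is mapped to $v$. An \emph{obstruction} at $v$ is a pair $(T,S)$, where $T$ is a tree and $S\subseteq V(D)\setminus\{v\}$, such that $D-S$ has no copy of $T$ at $v$.

Let $a$ be a positive integer. We call a digraph
\begin{itemize}
\item \emph{$a$-thin} if every vertex has an obstruction $(T,S)$ with $e(T)+|S|\le a$;
\item \emph{$a$-poor} if every vertex has an obstruction $(T,\emptyset)$ with $e(T)\le a$.
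\end{itemize}
Let $g(a)$ and $h(a)$ be the suprema of the chromatic numbers of $a$-thin and of $a$-poor digraphs, respectively. A digraph that omits some tree with $k$ edges is $k$-poor, and a tournament on $a$ vertices is $a$-poor. Therefore
\begin{equation}\label{eq:fgh}
f(k)\le h(k)+1\qquad\text{and}\qquad a\le h(a)\le g(a).
\end{equation}

We also need weighted obstructions. For $y\in[0,1]^{V(D)}$, set
\[
\psi_y(v):=\min\{e(T)+y(S):\ (T,S)\text{ is an obstruction at }v\}.
\]
Only trees with at most $|V(D)|$ edges matter here. So $\psi_y(v)$ is a minimum of finitely many affine functions of $y$, and is continuous in $y$.

\begin{lemma}\label{lem:psi}
Let $D$ be a digraph and let $y\in[0,1]^{V(D)}$.
\begin{enumerate}[(a)]
\item If $v\notin S$ and $e(T)+y(S)<\psi_y(v)$, then $D-S$ has a copy of $T$ at $v$.
\item If $a$ is a positive integer, and every $v\in X$ satisfies $y_v=1$ and $\psi_y(v)<a+1$, then $\chi(X)\le g(a)$.
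\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the definition. For (b), let $(T,S)$ attain $\psi_y(v)$, where $v\in X$. Then $(T,S\cap X)$ is an obstruction at $v$ in $D[X]$, and $e(T)+|S\cap X|\le e(T)+y(S)<a+1$. Thus $D[X]$ is $a$-thin.
\end{proof}

\subsection{Rounding and layers}

When all degrees are bounded, weights can be rounded to sets.

\begin{lemma}\label{lem:round}
Let $D$ be a digraph whose in- and out-degrees are at most $\Delta$, where $\Delta\ge1$. Let $m\ge 8\log(4\Delta)$ and $p\in[0,1]^{V(D)}$. Then there is a set $G$ with $\{v:p_v=1\}\subseteq G\subseteq\{v:p_v>0\}$ such that every neighbourhood $N=N^\sigma(v)$ satisfies the following.
\begin{enumerate}[(a)]
\item If $p(N)\ge2m$, then $|N\cap G|\ge m$.
\item If $p(N)\le3m$, then $|N\cap G|\le6m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each $v$ into $G$ independently with probability $p_v$. By Chernoff's bounds, a given $N$ violates (a) with probability at most $e^{-m/4}$, and (b) with probability at most $e^{-m}$. So $N$ fails with probability at most $q:=2e^{-m/4}$. Each $N$ meets at most $b:=2\Delta^2$ other neighbourhoods, and its failure is mutually independent of the failures of those it does not meet. Since $4qb\le1$, the Lov\'asz local lemma (see~\cite{AS}) shows that with positive probability no $N$ fails.
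\end{proof}

If only the out-degrees are bounded, we cut the digraph into layers in which the in-degrees are bounded too.

\begin{lemma}\label{lem:layers}
Let $d,L$ be positive integers and let $D$ be a digraph of maximum out-degree at most $d$. For each vertex $v$, let $\Gamma(v)$ be a set of at most $d^L$ vertices. Then $V(D)$ has a partition into possibly empty sets $B_i$, $i\in\mathbb Z$, such that
\begin{enumerate}[(a)]
\item all in- and out-degrees of $D[B_i]$ are at most $16d^2$;
\item if there is an edge from $B_i$ to $B_j$, then $j\le i+1$;
\item if $v\in B_i$, then $\Gamma(v)\subseteq\bigcup_{j\le i+L}B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the matrix $M$ with entries
\[
M_{vu}:=\frac{\mathbf 1[u\in N^+(v)]}{4d}+\frac{\mathbf 1[u\in\Gamma(v)]}{4d^L}.
\]
Its row sums are at most $1/2$. So the row vector $\pi:=\sum_{j\ge0}\mathbf 1M^j$ is finite and positive, and $\pi_u\ge\sum_v\pi_vM_{vu}$ for all $u$. Let
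\[
B_i:=\{v:\ \lfloor\log_{4d}\pi_v\rfloor=-i\}.
\]
We have $\pi_u\ge\pi_v/(4d)$ for $u\in N^+(v)$, and $\pi_u\ge\pi_v/(4d)^L$ for $u\in\Gamma(v)$. This gives (b) and (c). An in-neighbour $v$ of $u$ in the same layer satisfies $\pi_vM_{vu}\ge\pi_u/(4d)^2$. Hence $u$ has at most $16d^2$ such in-neighbours, which gives (a).
\end{proof}

We shall treat the even and the odd layers separately. By (b), an edge between two different layers of the same parity is directed towards the smaller index.

\subsection{Absorbing sets}

The next two lemmas give the form of the absorbing set method~\cite{FLC,Naia} that we need.

\begin{lemma}\label{lem:absorb}
Let $d,m$ be positive integers with $m\ge16\log(8d)$, and let $D$ be a digraph of maximum out-degree at most $d$. Then there is a set $A$ with $\chi(A)\le28m$ such that every vertex outside $A$ has at least $m$ out-neighbours in $A$.
\end{lemma}

\begin{proof}
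Apply Lemma~\ref{lem:layers} with $L=1$ and all $\Gamma(v)$ empty. Go through the layers $B_i$ of one parity in increasing order, choosing sets $A_i\subseteq B_i$ as follows. Let $B_i'$ consist of the vertices of $B_i$ with fewer than $m$ out-neighbours in the sets chosen before. By Brouwer's fixed point theorem, there is $p\in[0,1]^{B'_i}$ with
\[
p_v=\cl{2m+1-p(N^+(v)\cap B_i')}\qquad\text{for all }v\in B_i'.
\]
Let $A_i$ be the set that Lemma~\ref{lem:round} gives for $D[B_i']$ and $p$, with $\Delta=16d^2$.

If $v\in B_i'\setminus A_i$, then $p_v<1$, so $v$ has at least $m$ out-neighbours in $A_i$. If $v\in A_i$, then $p_v>0$, so $v$ has at most $6m$ out-neighbours in $A_i$. It also has fewer than $m$ out-neighbours in the earlier sets, and none in the later ones. By~\eqref{eq:deg}, the union of the $A_i$ has chromatic number at most $14m$. Take the union over both parities.
\end{proof}

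\begin{lemma}\label{lem:thin}
For $a\ge2$ we have $g(a)=O(a\log a)$.
\end{lemma}

\begin{proof}
Let $D$ be $a$-thin and set $V_0:=V(D)$. Given $V_t$, let $P^\sigma$ be the set of its vertices with at most $a$ $\sigma$-neighbours in $V_t$. Apply Lemma~\ref{lem:absorb}, with $d=a$ and $m=\lceil16\log(8a)\rceil$, to $D[P^+]$ and to the reverse of $D[P^-]$. Delete the two resulting sets from $V_t$ to obtain $V_{t+1}$. Then $\chi(V_t\setminus V_{t+1})=O(\log a)$. Moreover, for each $\sigma$, every vertex of $V_{t+1}$ has more than $a$ $\sigma$-neighbours in $V_t$, or has a $\sigma$-neighbour in $V_t\setminus V_{t+1}$.

It suffices to show that $V_a=\emptyset$. Suppose that $v\in V_a$, and let $(T,S)$ be an obstruction at $v$ with $e(T)+|S|\le a$. For at least $e(T)$ indices $t<a$, the set $V_t\setminus V_{t+1}$ misses $S$. Map the root of $T$ to $v$, and go through these indices in decreasing order. When we reach $t$, all embedded vertices lie in $V_{t+1}$. So we can embed one more vertex of $T$ in $V_t\setminus S$. This yields a copy of $T$ at $v$ in $D-S$, a contradiction.
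\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

After an outline in Section~\ref{sec:overview}, we reduce the theorem to a recursion in Section~\ref{sec:prep}. Sections~\ref{sec:bounded}--\ref{sec:round} construct the sets to be deleted, in digraphs of increasing generality. The tree is embedded in Section~\ref{sec:embed}.

\subsection{Overview}\label{sec:overview}

Let $m$ be of order $\log k$. We delete vertex sets from $D$ in $O(k/m)$ rounds. If some vertex survives, we map the root of the tree to it and go through the rounds backwards, embedding about $m$ vertices per round. The difficulty is that these $m$ vertices may form a path. So a surviving vertex needs a neighbour in the deleted set from which we can continue for $m$ steps, in any prescribed directions. We shall call such neighbours \emph{safe}.

If all degrees are polynomial in $k$, we find a suitable set by rounding a fixed point. Those of its vertices from which we cannot continue induce a thin digraph, and so need few colours.

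If only the out-degrees are bounded, we do this layer by layer. In each layer we leave out the vertices that already have a safe out-neighbour in the part chosen so far. As further layers are added, a chosen vertex may become safe. We record the interval of time during which it is not yet safe. Adjacent vertices have overlapping or consecutive intervals, and the vertices that are not safe at a given time induce an $m$-poor digraph. The key point is that the layers can be chosen so that every finite interval has length $O(m)$. Sorting the intervals by dyadic scale then gives a colouring with $O(h(m)\log m)$ colours.

Finally, a vertex with more than $k$ surviving neighbours in the required direction causes no difficulty. Each vertex loses this property at most once per direction, and a second fixed point deals with the round in which this happens.

\subsection{Preparations}\label{sec:prep}

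For the rest of Section~\ref{sec:proof}, set
\[
d:=k+1\qquad\text{and}\qquad m:=\lceil16\log(8d)\rceil,
\]
and let $k$ be so large that $d\ge16$ and $m^2\le k$. We shall prove that
\begin{equation}\label{eq:rec}
\frac{h(k)}{k}=O\Big(\frac{h(m)}{m}\,\log m\Big).
\end{equation}

This implies Theorem~\ref{thm:main}. Indeed, by~\eqref{eq:fgh} and Lemma~\ref{lem:thin} we have $h(m)/m=O(\log m)$, so~\eqref{eq:rec} gives $h(k)/k=O((\log\log k)^2)$. Using this estimate for $h(m)/m$ in~\eqref{eq:rec}, we obtain
\[
h(k)=O\big(k\,\log\log k\,(\log\log\log k)^2\big),
\]
and $f(k)\le h(k)+1$.

For later use, note that~\eqref{eq:fgh} and Lemma~\ref{lem:thin} also give
\begin{equation}\label{eq:absorbed}
m\le g(2m)\le g(3m)=O(h(m)\log m).
\end{equation}

\subsection{Bounded degrees}\label{sec:bounded}

\begin{lemma}\label{lem:block}
Let $D$ be a digraph whose in- and out-degrees are at most $16d^2$. Then there is a set $K$ with $\chi(K)\le g(2m)+24m+2$ and the following property. Every vertex outside $K$ has an out-neighbour $u\in K$ such that $D[K]$ has a copy at $u$ of every tree with $m$ edges.
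\end{lemma}

\begin{proof}
For $p\in[0,1]^{V(D)}$, define in turn
\begin{align*}
\ell_v&:=\min\{p(N^+(v)),\,p(N^-(v))\},\\
y_v&:=\cl{2m+2-\ell_v},\\
s_v&:=\max\{\cl{\ell_v-2m},\,\cl{\psi_y(v)-2m}\}.
\end{align*}
These are continuous functions of $p$. By Brouwer's theorem, we can choose $p$ so that
\[
p_v=\cl{2m+3-\ell_v}\cdot s_v\qquad\text{for all }v.
\]
Let $G$ be the set given by Lemma~\ref{lem:round} for $p$. Put $X:=\{v:s_v<1\}$ and $K:=G\cup X$.

Each $v\in X$ has $\ell_v<2m+1$, and hence $y_v=1$. It also has $\psi_y(v)<2m+1$. So $\chi(X)\le g(2m)$ by Lemma~\ref{lem:psi}(b). Each $v\in G$ has $\ell_v<2m+3\le3m$, so it has at most $6m$ out-neighbours or at most $6m$ in-neighbours in $G$. Splitting $G$ accordingly, we get $\chi(G)\le24m+2$ from~\eqref{eq:deg}.

If $y_v>0$, then $\ell_v<2m+2$, so $p_v=s_v$. In this case either $v\in X$ or $p_v=1$. Therefore
\begin{equation}\label{eq:supp}
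y_v=0\qquad\text{for all }v\notin K.
\end{equation}
In particular, every $v\notin K$ has $\ell_v\ge2m+2$, and thus has an out-neighbour $u\in G$.

It remains to find in $D[K]$ a copy at $u$ of a given tree $T$ with $m$ edges. Map the root to $u$. Throughout, every embedded vertex will either have all its children embedded, or have none of them embedded and lie in $G$. Suppose that $t$ is embedded at $w\in G$ and has unembedded children. At most $m-1$ vertices other than $w$ have been used. Since $p_w>0$, we have $s_w>0$, so $\ell_w>2m$ or $\psi_y(w)>2m$.

In the first case, $w$ has at least $m$ out-neighbours and at least $m$ in-neighbours in $G$. We embed the children of $t$ one by one at unused vertices of $G$. In the second case, let $S$ consist of $V(D)\setminus K$ and the used vertices other than $w$. By~\eqref{eq:supp}, $y(S)<m$. So Lemma~\ref{lem:psi}(a) lets us embed all descendants of $t$ at once. Repeating this, we embed $T$.
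\end{proof}

\subsection{Bounded out-degrees}\label{sec:out}

Let $D$ be a digraph and let $K\subseteq V(D)$. We call a vertex $u$ \emph{$K$-safe} if there is no obstruction $(T,S)$ at $u$ with
\begin{equation}\label{eq:safe}
e(T)=m,\qquad |S|\le k\qquad\text{and}\qquad S\cap K=\emptyset.
\end{equation}
So at a $K$-safe vertex we can embed any tree with at most $m$ edges while avoiding any $k$ given vertices outside $K$. The copy need not lie in $K$. A $K$-safe vertex remains safe when $K$ is enlarged. Also, if $(T,S)$ is an obstruction at $u\in K$ satisfying~\eqref{eq:safe}, then $D[K]$ has no copy of $T$ at $u$. Hence
\begin{equation}\label{eq:poor}
\chi(\{u\in K:\ u\text{ is not $K$-safe}\})\le h(m).
\end{equation}

Because we allow copies to leave $K$, the safety of $u$ depends on only boundedly many vertices. To show this, we use Bollob\'as's theorem~\cite{Bol}: if $|H_i|\le m$ and $|S_i|\le k$ for $1\le i\le n$, and $H_i\cap S_j=\emptyset$ exactly when $i=j$, then $n\le\binom{k+m}{m}$.

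\begin{lemma}\label{lem:gamma}
For each vertex $u$ of a digraph $D$, there is a set $\Gamma(u)$ of at most $d^{2m}$ vertices such that whether $u$ is $K$-safe depends only on $K\cap\Gamma(u)$.
\end{lemma}

\begin{proof}
Fix a tree $T$ with $m$ edges. Let $\mathcal H$ be the family of the vertex sets of all copies of $T$ at $u$, with $u$ removed from each. A \emph{small cover} of a family is a set of at most $k$ vertices that meets all its members. Take a minimal subfamily $\mathcal H'\subseteq\mathcal H$ with the same small covers as $\mathcal H$. By minimality, for each $H\in\mathcal H'$ some small cover of $\mathcal H'\setminus\{H\}$ misses $H$. Bollob\'as's theorem gives $|\mathcal H'|\le\binom{k+m}{m}\le d^m$.

Let $\Gamma(u)$ be the union of all members of $\mathcal H'$, over all choices of $T$. There are at most $8^m$ trees with $m$ edges, so $|\Gamma(u)|\le8^mmd^m\le d^{2m}$.

Now let $(T,S)$ be an obstruction at $u$ with $e(T)=m$ and $|S|\le k$. Then $S\cap\Gamma(u)$ is a small cover of $\mathcal H'$, and hence of $\mathcal H$. So $(T,S\cap\Gamma(u))$ is an obstruction too. In the definition of safety it is therefore enough to consider sets $S\subseteq\Gamma(u)$.
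\end{proof}

The following lemma is the main step of the proof.

\begin{lemma}\label{lem:safe}
Let $D$ be a digraph of maximum out-degree at most $d$. Then there is a set $K$ with $\chi(K)=O(h(m)\log m)$ such that every vertex outside $K$ has a $K$-safe out-neighbour in $K$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:layers} with $L=2m$ and the sets $\Gamma(u)$ from Lemma~\ref{lem:gamma}. We fix a parity and construct a set $K$ that works for the vertices in the layers of this parity. Since safety is preserved when $K$ grows, the union of the sets for the two parities is then as required. Safety always refers to the whole digraph $D$.

We define sets $K_i\subseteq B_i$ in increasing order of $i$, and write $K_{<i}:=\bigcup_{j<i}K_j$. For $i$ of the other parity, set $K_i:=\emptyset$. For $i$ of the chosen parity, let
\[
B_i':=\{v\in B_i:\ v\text{ has no $K_{<i}$-safe out-neighbour in }K_{<i}\},
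\]
and let $K_i\subseteq B_i'$ be the set that Lemma~\ref{lem:block} gives for $D[B_i']$. Put $K:=\bigcup_iK_i$.

A vertex of $B_i\setminus B_i'$ has a $K$-safe out-neighbour in $K$ by definition. A vertex of $B_i'\setminus K_i$ has one by Lemma~\ref{lem:block}, because the copies found there lie in $K$. It remains to colour $K$.

\medskip

For $u\in K_i$, set
\[
I(u):=\{j>i:\ u\text{ is not $K_{<j}$-safe}\}.
\]
This is either empty or an interval of integers starting at $i+1$. It has the following three properties.
\begin{enumerate}[(I)]
\item If $u\in K_i$ and $v\in K_j$ are adjacent and $i<j$, then $j\in I(u)$.
\item For each $j$, we have $\chi(\{u\in K:j\in I(u)\})\le h(m)$.
\item If $u$ is $K$-safe, then $|I(u)|\le2m$.
\end{enumerate}
For (I), the edge is directed from $v$ to $u$ by Lemma~\ref{lem:layers}(b), and $v\in B_j'$. Property (II) follows from~\eqref{eq:poor} applied to $K_{<j}$. For (III), Lemma~\ref{lem:layers}(c) gives $K\cap\Gamma(u)=K_{<i+2m+1}\cap\Gamma(u)$. So $u$ is already $K_{<i+2m+1}$-safe, by Lemma~\ref{lem:gamma}.

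By~\eqref{eq:poor}, the vertices of $K$ that are not $K$-safe need at most $h(m)$ colours. By (I), two vertices with empty intervals can be adjacent only if they lie in the same $K_i$. So these vertices need at most $g(2m)+24m+2$ colours.

Every remaining vertex $u$ satisfies $1\le|I(u)|\le2^b$, where $b:=\lceil\log_2(2m)\rceil$. Let $a(u)$ be the largest $a\in\{0,\dots,b\}$ such that $I(u)$ contains a multiple of $2^a$. There is only one such multiple. For $a(u)=b$ this follows from the length of $I(u)$. For $a(u)<b$ it holds because one of any two consecutive multiples of $2^a$ is a multiple of $2^{a+1}$. Write this multiple as $q(u)2^{a(u)}$. Divide the remaining vertices into $2(b+1)$ classes, according to $a(u)$ and the parity of $q(u)$.

Let $u\in K_i$ and $v\in K_j$ be adjacent vertices of one class, with $i\le j$ and $a(u)=a(v)=a$. Then $I(u)\cup I(v)$ is an interval. Indeed, if $i=j$, then both intervals contain $i+1$. If $i<j$, then $j\in I(u)$ and $j+1\in I(v)$. The only multiples of $2^a$ in this interval are $q(u)2^a$ and $q(v)2^a$, so $|q(u)-q(v)|\le1$. By parity, $q(u)=q(v)$.

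Thus, in each connected component of a class, the intervals have a common point. By (II), each class needs at most $h(m)$ colours. Altogether,
\[
\chi(K)\le(2b+3)h(m)+g(2m)+24m+2,
\]
which is $O(h(m)\log m)$ by~\eqref{eq:absorbed}.
\end{proof}

\subsection{One round}\label{sec:round}

We now drop all assumptions on the degrees. Call a vertex of a tree \emph{large} if it has at least $m$ descendants, itself included. Call it \emph{final} if it is large and has no large child. Final vertices have disjoint sets of descendants, so a tree with at most $k$ edges has at most $d/m$ of them.

\begin{lemma}\label{lem:one}
Every digraph $D$ has disjoint vertex sets $K$ and $F$ with the following properties.
\begin{enumerate}[(a)]
\item $\chi(K)=O(h(m)\log m)$.
\item For each $v\in F$, there is a sign $\sigma$ such that $v$ has more than $d$ $\sigma$-neighbours in $D$, but at most $d$ in $D-K$.
\item Let $T$ be a tree with at most $k$ edges, and let $T_0$ be a subtree containing its root. Let $\varphi$ be an embedding of $T_0$ in $D-K$ that uses at most $m$ vertices of $F$. Then each of the following is possible in $D$.
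\begin{enumerate}[(i)]
\item We can extend $\varphi$ to any given set of at most $m$ vertices of $T-T_0$ whose parents lie in $T_0$.
\item If $T-T_0$ contains a large vertex, we can extend $\varphi$ to a subtree that has $m$ new vertices or a new final vertex.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P^\sigma$ be the set of vertices with at most $d$ $\sigma$-neighbours. Apply Lemmas~\ref{lem:absorb} and~\ref{lem:safe} to $D[P^+]$ and to the reverse of $D[P^-]$. Reversing all edges does not affect safety. So we obtain sets $A^\sigma,K^\sigma\subseteq P^\sigma$ such that, with
\[
W:=V(D)\setminus(A^+\cup A^-\cup K^+\cup K^-),
\]
every $v\in W\cap P^\sigma$ has at least $m$ $\sigma$-neighbours in $A^\sigma$, and has a $\sigma$-neighbour in $K^\sigma$ that is $K^\sigma$-safe in $D[P^\sigma]$.

For $s\in[0,1]^W$ and $v\in W$, define
\begin{align*}
\ell_v&:=\min\big(\{k+2\}\cup\{s(N^\sigma(v)\cap W):\ \sigma\text{ is a sign with }v\notin P^\sigma\}\big),\\
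y_v&:=\cl{k+2-\ell_v}.
\end{align*}
Let $\psi_y$ refer to the digraph $D[W]$. By Brouwer's theorem, we can choose $s$ so that
\[
s_v=\max\{\cl{\ell_v-k},\,\cl{\psi_y(v)-3m}\}\qquad\text{for all }v\in W.
\]
Set
\begin{align*}
X&:=\{v\in W:s_v<1\},& K&:=(V(D)\setminus W)\cup X,\\
Z&:=\{v\in W:s_v>0\},& F&:=\{v\in W\setminus X:y_v>0\}.
\end{align*}
Thus $s=1$ on $V(D)\setminus K$, and in particular $V(D)\setminus K\subseteq Z$.

Each $v\in X$ has $y_v=1$ and $\psi_y(v)<3m+1$. So $\chi(X)\le g(3m)$ by Lemma~\ref{lem:psi}(b), and (a) follows from~\eqref{eq:absorbed}. If $v\in F$, then $\ell_v<k+2$. So for some $\sigma$ we have $v\notin P^\sigma$ and $|N^\sigma(v)\setminus K|<k+2$. This is (b).

\medskip

For (c), observe that for every $v\in Z$ and every sign $\sigma$, at least one of the following holds:
\begin{enumerate}[1.]
\item $\psi_y(v)>3m$;
\item $v\in P^\sigma$;
\item $v$ has more than $k$ $\sigma$-neighbours in $Z$.
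\end{enumerate}
We extend $\varphi$ in steps, and write $U$ for the set of vertices used so far. Before each step, fewer than $m$ new vertices will have been embedded. Hence
\begin{equation}\label{eq:U}
|U|\le k\qquad\text{and}\qquad y(U\cap W)<2m.
\end{equation}
In each step we consider an unembedded vertex $c$ whose parent is embedded at some $v\in Z$. We let $\sigma$ be the sign such that $c$ has to be mapped to $N^\sigma(v)$.

For (i), take the given vertices $c$ one at a time. In Case~1, we embed $c$ by~\eqref{eq:U} and Lemma~\ref{lem:psi}(a). In Case~2, fewer than $m$ vertices of $A^\sigma$ have been used, so $v$ has an unused $\sigma$-neighbour there. In Case~3, $v$ has an unused $\sigma$-neighbour because $|U|\le k$.

For (ii), start with a large vertex $c$ of $T-T_0$ whose parent is in $T_0$. Such a vertex exists because ancestors of large vertices are large. Before each step we shall have $U\subseteq Z$.

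In Case~1, we use~\eqref{eq:U} and Lemma~\ref{lem:psi}(a) to embed a subtree consisting of $c$ and $m-1$ further descendants of $c$, and stop. In Case~2, we map $c$ to a $K^\sigma$-safe $\sigma$-neighbour of $v$ in $K^\sigma$. Since $U$ misses $K^\sigma$ and $|U|\le k$, this neighbour is unused, and we can embed $m-1$ further descendants of $c$ avoiding $U$. Again we stop. In Case~3, we map $c$ to an unused $\sigma$-neighbour of $v$ in $Z$. If $c$ is final, or if $m$ new vertices have now been embedded, we stop. Otherwise we repeat the step with a large child of $c$.
\end{proof}

\subsection{The embedding}\label{sec:embed}

We now prove~\eqref{eq:rec}. Let $D$ be a $k$-poor digraph, and set
\[
N:=\lceil4d/m\rceil+m+1=O(k/m).
\]
Let $V_0:=V(D)$. For $0\le t<N$, let $K_t$ and $F_t$ be the sets that Lemma~\ref{lem:one} gives for $D[V_t]$, and put $V_{t+1}:=V_t\setminus K_t$. By Lemma~\ref{lem:one}(a), it suffices to show that $V_N=\emptyset$. Degrees in $D[V_t]$ do not increase with $t$, so Lemma~\ref{lem:one}(b) shows that
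\begin{equation}\label{eq:twice}
\text{each vertex lies in at most two of the sets }F_t.
\end{equation}

Suppose that $v\in V_N$. Let $T$ be a tree with at most $k$ edges that has no copy at $v$. Map its root to $v$, and go through the rounds $t=N-1,\dots,0$. Before round $t$, a subtree $T_0$ containing the root is embedded in $D[V_{t+1}]$. By the choice of $T$, we always have $T_0\ne T$.

If more than $m$ embedded vertices lie in $F_t$, we skip the round. Otherwise, if some large vertex is unembedded, we apply part (ii) of Lemma~\ref{lem:one}(c). If all large vertices are embedded, we apply part (i) to $m$ unembedded vertices with embedded parents, or to all such vertices if there are fewer than $m$. Afterwards the embedded subtree lies in $D[V_t]$, as needed for the next round.

Let us count the rounds. By~\eqref{eq:twice}, at most $2d/m$ of them are skipped. At most $d/m$ rounds embed $m$ new vertices, and at most $d/m$ embed a new final vertex. In any other round, all large vertices are already embedded, so each component of $T-T_0$ has fewer than $m$ vertices. Such a round embeds a vertex of every component, and thus reduces the order of a largest component. Hence there are at most $m$ such rounds.

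In total there are at most $4d/m+m<N$ rounds, a contradiction. So $V_N=\emptyset$. This proves~\eqref{eq:rec}, and with it Theorem~\ref{thm:main}.\qed

\section{Extensions and applications}\label{sec:ext}

We first derive the Ramsey bound from Theorem~\ref{thm:main}, and then turn to the fractional chromatic number.

\subsection{A Ramsey bound for oriented trees}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
Suppose that each colour omits some oriented tree with $k$ edges. Then each colour forms a digraph of chromatic number less than $f(k)$. The product of the $r$ corresponding vertex colourings is a proper colouring of the host. Thus $f_r(k)\le f(k)^r$, and Theorem~\ref{thm:main} gives the upper bound.

For the lower bound we use a well-known example. Order $\{1,\dots,k\}^r$ lexicographically and take the corresponding transitive tournament. Colour each edge with the first coordinate in which its ends differ. This coordinate increases along every monochromatic directed path, so no such path has $k$ edges.
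\end{proof}

\subsection{The fractional chromatic number}

For a non-negative vector $y$ on $V(D)$, let $\chi_f(y)$ be the least total weight of a weighted family of independent sets that covers each vertex $v$ with weight at least $y_v$. This function is positively homogeneous, subadditive and continuous, and $\chi_f(D)=\chi_f(\mathbf 1)$. The fractional counterpart of Lemma~\ref{lem:absorb} loses no logarithm.

\begin{lemma}\label{lem:frac}
Every non-empty digraph $D$ has a vector $x\in[0,1]^{V(D)}$ such that $\chi_f(x)<2$ and $x(N^+[v])\ge1$ for all $v$.
\end{lemma}

\begin{proof}
By Brouwer's theorem, there is $x$ with $x_v=\cl{1-x(N^+(v))}$ for all $v$. Then $x(N^+[v])\ge1$, with equality if $x_v>0$. Let $\mu$ be the least positive entry of $x$.

Let $X$ be a non-empty subset of the support of $x$. Since
\[
\sum_{v\in X}x_v\,x(N^-(v)\cap X)=\sum_{v\in X}x_v\,x(N^+(v)\cap X),
\]
some $v\in X$ satisfies $x(N^-(v)\cap X)\le x(N^+(v)\cap X)\le1-x_v$. So $v$ and its neighbours in $X$ have total weight at most $2-\mu$. Hence we can order the support so that each vertex and its earlier neighbours have total weight at most $2-\mu$.

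In this order, assign to each $v$ a finite union of intervals in $[0,2-\mu]$, of total length $x_v$, that is disjoint from the sets assigned to its earlier neighbours. The vertices whose sets contain a given point are independent. So $\chi_f(x)\le2-\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $T$ be a tree with $k$ edges that is not contained in the non-empty digraph $D$. Set $c:=2$ if $T$ is an arborescence, and $c:=4$ otherwise. We show that $\chi_f(D)<ck$.

Enumerate $V(T)$ as $t_0,\dots,t_k$ so that parents precede their children. For a non-negative vector $y$, let $D_y$ be the subdigraph induced by its support. Let $\mathcal P(y)$ be the family of vertex sets of copies in $D_y$ of the subtrees $T[\{t_0,\dots,t_i\}]$, where $0\le i\le k$. Put
\[
\Phi(y):=\max\{y(P):P\in\mathcal P(y)\},
\]
with $\Phi(0):=0$. Since $D$ omits $T$, we have $\Phi(\mathbf 1)\le k$.

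We claim that for every $y\ne0$ there is a vector $y'\ne y$ with $0\le y'\le y$ and
\begin{equation}\label{eq:descent}
\chi_f(y-y')<c\,(\Phi(y)-\Phi(y')).
\end{equation}
Indeed, a copy that attains $\Phi(y)$ is not a copy of all of $T$, and it cannot be extended in $D_y$ to the next vertex of $T$. So its vertex set $P$ contains a closed neighbourhood $N^\sigma[v]$ of $D_y$. If $T$ is an arborescence, the sign $\sigma$ is always the same. Apply Lemma~\ref{lem:frac} to $D_y$, to its reverse, or to both, according to the signs that occur. Let $x$ be the sum of the resulting vectors. Then $\chi_f(x)<c$, and $x(P)\ge1$ for every $P\in\mathcal P(y)$ that attains $\Phi(y)$. For small $\delta>0$, the vector $y':=y-\delta x$ has the same support as $y$ and satisfies $\Phi(y')\le\Phi(y)-\delta$. This proves~\eqref{eq:descent}.

Let $z$ be the vector that~\eqref{eq:descent} gives for $y=\mathbf 1$, and consider the set
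\[
\mathcal Y:=\{y:\ 0\le y\le z\ \text{ and }\ \chi_f(z-y)\le c\,(\Phi(z)-\Phi(y))\},
\]
which contains $z$. The function $\Phi$ is lower semicontinuous, because the support of any non-negative vector close to $y$ contains the support of $y$. So $\mathcal Y$ is compact, and has an element with the least sum of entries. By~\eqref{eq:descent} and subadditivity, this element is $0$. Therefore
\[
\chi_f(D)\le\chi_f(\mathbf 1-z)+\chi_f(z)<c\,(\Phi(\mathbf 1)-\Phi(z))+c\,\Phi(z)\le ck.\qedhere
\]
\end{proof}

\end{document}
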